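\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\iDes}{\mathrm{iDes}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generalized dual equivalence classes do not fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assaf proposed to find the Schur expansion of a Macdonald polynomial by folding a single column into the given partition one cell at a time. She conjectured that each step comes with a bijection on permutations that preserves inverse descents and merges generalized dual equivalence classes. We disprove this conjecture. Such a bijection from $(a,1^m)$ to $(a,2,1^{m-2})$ exists if and only if $a\le3$, so the folding breaks down for every partition that has at least four columns and is not a hook. This also refutes the merging theorem that was stated for partitions with second part at most two.
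\end{abstract}

\maketitle

\section{Introduction}

The Kostka--Macdonald coefficients are defined by the expansion
\[
\widetilde H_\mu(X;q,t)=\sum_\lambda \widetilde K_{\lambda,\mu}(q,t)\,s_\lambda(X)
\]
of the transformed Macdonald polynomials in Schur functions. Macdonald \cite{Mac88} predicted that they lie in $\mathbb N[q,t]$, and Haiman \cite{Hai01} proved this with the geometry of Hilbert schemes. Haglund, Haiman and Loehr \cite{HHL05} proved Haglund's formula for $\widetilde H_\mu$ as a sum over permutations, which has been the starting point for most combinatorial work since.

Positive rules for $\widetilde K_{\lambda,\mu}$ were first found for special shapes, among them hooks \cite{Ste94}, two columns \cite{Fis95}, and three columns \cite{Bla16}. Recently Gu, Guo, Qiu and Zhang \cite{GGQZ} and Jiang, Jing and Liu \cite{JJL} gave tableau formulas for all $\mu$. Their weights are assigned by global comparisons. Whether positivity can be explained by local moves on permutations remains open.

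Assaf's generalized dual equivalence \cite{Ass15} is a candidate for such an explanation. For each $\mu$ it divides the permutations into classes on which Haglund's statistics are constant, and each class is conjectured to be Schur positive. For $\mu=(1^n)$ the classes give single Schur functions. In \cite{Ass18}, Assaf proposed to pass from $(1^n)$ to $\mu$ by moving cells from the top of the first column into the rows, filling the lowest row first. She conjectured that every step admits a \emph{folding}: a bijection on permutations that preserves inverse descent sets and sends each old class into a new one. This would prove that the classes are Schur positive and give a formula for $\widetilde K_{\lambda,\mu}$. Foldings were stated to exist whenever $\mu_2\le2$.

We determine exactly when the first step away from a hook can be made.

\begin{theorem}\label{thm:main}
Let $a,m\ge2$. There is a folding from $(a,1^m)$ to $(a,2,1^{m-2})$ if and only if $a\le3$.
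\end{theorem}

The sequence of shapes leading from $(1^n)$ to a non-hook partition with $a$ columns always contains this step, which gives the following.

\begin{corollary}\label{cor:main}
Let $\lambda$ be a partition with at least four columns that is not a hook. Then some step of the sequence from $(1^n)$ to $\lambda$ admits no folding. In particular, \cite[Conjecture~5.5]{Ass18} and \cite[Theorem~5.3]{Ass18} are false.
\end{corollary}

Here and below, numbering in \cite{Ass18} refers to the arXiv version. Theorem~\ref{thm:main} rules out every bijection, not only the one proposed there. Although \cite{Ass18} reports tests up to size $11$, the smallest counterexample has size $6$ and can be checked by hand. We also show that the map proposed in \cite[Theorem~4.4]{Ass18} for passing between two hooks is not a folding.

We do not settle the Schur positivity of the classes. Our results close the proposed route to it, and they invalidate the proof given in \cite{Ass18} for $\mu_2\le2$ once there are four columns.

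Section~\ref{sec:mac} fixes notation. Section~\ref{sec:deg} recalls the equivalence and introduces a count that no folding can decrease. We bound this count from below for hooks in Section~\ref{sec:hooks}, and from above for the folded shape in Section~\ref{sec:fold}.

\section{Macdonald polynomials}\label{sec:mac}

Draw a partition $\mu$ of $n$ with its longest row at the bottom. Number its cells $1,\dots,n$ by rows from the top, going left to right within each row. A permutation $w$ fills cell $i$ with $w_i$. Its inverse descent set $\iDes(w)$ consists of those $i$ for which $i+1$ is to the left of $i$ in $w$.

\begin{definition}
Cells $x<z$ are \emph{close} if they share a row, or if $z$ is in the row just below $x$ and weakly to its left.
\end{definition}

Haglund's statistics $\inv_\mu(w)$ and $\maj_\mu(w)$ are computed from the close pairs $x<z$ with $w_x>w_z$. With $F_D$ denoting Gessel's fundamental quasisymmetric function, the formula of \cite{HHL05} is
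\[
\widetilde H_\mu(X;q,t)=\sum_{w\in\mathfrak S_n}q^{\inv_\mu(w)}t^{\maj_\mu(w)}F_{\iDes(w)}(X).
\]
We will need only the notion of closeness.

Following Blasiak and Fomin \cite{BF17}, we replace $w$ by the \emph{word} $u=w^{-1}$, which lists the cells in the order in which they are filled. Thus letters are cells, and $\iDes(w)$ is the ordinary descent set
\[
\Des(u)=\{i: u_i>u_{i+1}\}.
\]
A pair $x<z$ is \emph{inverted} in $u$ if $z$ precedes $x$.

For a decreasing word $D$ in the letters $2,\dots,n$, let $h(D)$ be $D$ followed by all other letters in increasing order. For example, $h(53)=531246$ when $n=6$. The words with descent set $\{1,\dots,k\}$ are exactly the $h(D)$ with $D$ of length $k$.

\section{Dual equivalence classes}\label{sec:deg}

In terms of words, the involutions $D_i^\mu$ of \cite{Ass15,Ass18} take the following form.

\begin{definition}[\cite{Ass15}]\label{def:moves}
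A \emph{$\mu$-move} rearranges three letters $x<y<z$ in consecutive positions. If $x,z$ are not close, it is a \emph{Knuth move}
\[
yxz\leftrightarrow yzx,\qquad xzy\leftrightarrow zxy .
\]
If $x,z$ are close, it is a \emph{twisted move}
\[
yxz\leftrightarrow xzy,\qquad yzx\leftrightarrow zxy .
\]
Words joined by a sequence of $\mu$-moves are \emph{$\mu$-equivalent}.
\end{definition}

A Knuth move changes only the order of $x$ and $z$. We call $y$ its \emph{witness}. A twisted move keeps the order of $x$ and $z$. It reverses both pairs $x<y$ and $y<z$, and exactly one of these is inverted before and after the move. For twisted moves alone the classes are known.

\begin{theorem}[\cite{NS07,Ass08}]\label{thm:row}
Two arrangements of the same distinct letters are joined by twisted moves if and only if they have the same number of inversions and their smallest and largest letters appear in the same order.
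\end{theorem}

Since any two cells in a row are close, Theorem~\ref{thm:row} applies to every factor of a word whose letters lie in one row.

\begin{definition}
A \emph{folding} from $\mu$ to $\nu$ is a bijection on words that preserves $\Des$ and sends $\mu$-equivalent words to $\nu$-equivalent words.
\end{definition}

\begin{conjecture}[{\cite[Conjecture~5.5]{Ass18}}]\label{conj:fold}
If $j>0$ and $\mu_k<\mu_{k-1}$, then there is a folding from $(\mu_1,\dots,\mu_k,1^j)$ to $(\mu_1,\dots,\mu_{k-1},\mu_k+1,1^{j-1})$.
\end{conjecture}

Our obstruction uses three descent sets. Call a word \emph{heavy} if its descent set is $\{1,2,3\}$ or $\{1,2,4,5\}$. Let $N(\mu)$ be the number of words with descent set $\{1,2\}$ that are $\mu$-equivalent to a heavy word.

\begin{lemma}\label{lem:count}
If there is a folding from $\mu$ to $\nu$, then $N(\mu)\le N(\nu)$.
\end{lemma}

\begin{proof}
A folding sends heavy words to heavy words. Hence it injects the words counted by $N(\mu)$ into those counted by $N(\nu)$.
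\end{proof}

From now on, unless stated otherwise, we fix
\[
a\ge4,\qquad m\ge2,\qquad n=a+m,\qquad \mu=(a,1^m),\qquad \nu=(a,2,1^{m-2}).
\]
In both shapes the bottom row consists of the letters $r,\dots,n$, where $r=m+1$. For $\nu$ we also write
\[
\ell=m-2,\qquad p=m-1,\qquad p'=m,\qquad r'=r+1,
\]
as in Figure~\ref{fig:cells}.

\begin{figure}[ht]
\[
\begin{array}{cccc}
1\\ \vdots\\ m-1\\ m\\ r& r+1&\cdots&n
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{ccccc}
1\\ \vdots\\ \ell\\ p&p'\\ r&r'&r+2&\cdots&n
\end{array}
\]
\caption{\label{fig:cells}The cells of $\mu$ and of $\nu$.}
\end{figure}

\begin{definition}\label{def:light}
Divide the letters $2,\dots,n$ into \emph{marked} and \emph{plain} letters as follows.
\begin{itemize}
\item For $\mu$, the letters $2,\dots,r$ and $n$ are marked. The letter $r+d$ is plain of \emph{charge} $d$ for $1\le d\le a-2$.
\item For $\nu$, the letters $2,\dots,p$ and $r,r',n$ are marked. The letter $p'$ is plain of charge $1$, and $r+d$ is plain of charge $d$ for $2\le d\le a-2$.
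\end{itemize}
A pair of letters is \emph{light} if both are marked, or one is marked and the other has charge at most $2$, or both are plain with total charge at most $5$.
\end{definition}

Each shape has $m+1$ marked letters and one plain letter of each charge $1,\dots,a-2$. So the two shapes have the same number of pairs that are not light. Call this number $N_0$. We will prove that
\[
N(\nu)\le N_0<N(\mu).
\]

\section{Hooks}\label{sec:hooks}

In this section $\sim$ denotes $\mu$-equivalence, and the letters $1,\dots,m$ form the \emph{leg}. A move is a Knuth move whenever its smallest letter is in the leg. This gives two sliding rules.

\begin{lemma}\label{lem:slide}
The following hold for factors of a word.
\begin{enumerate}
\item Let $V$ be an increasing word of leg letters and $D$ a decreasing word. If $y$ is larger than every letter of $V$ and smaller than every letter of $D$, then $DVy\sim VDy$.
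\item If $x$ is a leg letter and $xyW$ is increasing, then $yxW\sim yWx$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), move the last letter of $D$ to the right past each letter of $V$, using the next letter as witness. It then plays the role of $y$ for the rest of $D$. For (2), move $x$ to the right one step at a time, using its left neighbor as witness.
\end{proof}

For a decreasing word $D$ in the letters $r+1,\dots,n$, let $X(D)$ be $D$ followed by the other letters of the bottom row in increasing order. This word has $\sum_{x\in D}(x-r)$ inversions, and $n$ precedes $r$ in it if and only if $n\in D$.

\begin{lemma}\label{lem:gather}
For such $D$, and for $2\le b\le r$, we have
\[
h(D)\sim 1\,2\cdots m\;X(D),\qquad h(Db)\sim U_b\;X(D)\;(b-1),
\]
where $U_b$ lists the leg letters other than $b-1$ in increasing order.
\end{lemma}

\begin{proof}
The first equivalence is Lemma~\ref{lem:slide}(1) with $y=r$. For the second, write $h(Db)=D\,b\,V\,(b-1)\,W$ with $V=1\cdots(b-2)$. The two sliding rules give
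\[
h(Db)\sim V\,D\,b\,(b-1)\,W\sim V\,D\,b\,W\,(b-1).
\]
If $b=r$ we are done. Otherwise slide $D$ past $b\cdots m$, using $y=r$.
\end{proof}

\begin{proposition}\label{prop:nonlight}
If the pair $b<c$ is not light for $\mu$, then $h(cb)$ is $\mu$-equivalent to a word with descent set $\{1,2,3\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gather} and Theorem~\ref{thm:row}, we may replace the plain letters among $b,c$ by any set of plain letters with the same total charge. It suffices to find such a set with one more element.

If there is one plain letter, its charge is $d\ge3$, and we use the charges $1,d-1$. If there are two, their charges $d<d'$ satisfy $d+d'\ge6$. We use $1,d-1,d'$ if $d\ge3$. We use $1,2,d'-1$ if $d=2$, and $1,2,d'-2$ if $d=1$.
\end{proof}

One light pair also reaches a heavy word. This is the source of the counterexample.

\begin{proposition}\label{prop:extra}
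The word $h((r+2)\,r)$ is $\mu$-equivalent to a word with descent set $\{1,2,4,5\}$.
\end{proposition}

\begin{proof}
Let $W=(r+4)\cdots n$. Lemma~\ref{lem:gather}, Theorem~\ref{thm:row} and Lemma~\ref{lem:slide}(2) give
\[
h((r+2)\,r)\sim 1\cdots(m-2)\;\bigl[(m-1)\ r\ (r+3)\ (r+1)\ (r+2)\ m\bigr]\;W .
\]
Rename the letters $m-1,m,r,\dots,r+3$ as $1,\dots,6$. The bracketed factor becomes $136452$, and a move on these letters is twisted exactly when all three lie in $\{3,4,5,6\}$. Each step below is one move:
\begin{align*}
136452&\sim136425\sim143625\sim413625\sim413265\sim431265\sim431625\\
&\sim436125\sim364125\sim361425\sim316425\sim316452\sim315642\\
&\sim351642\sim356142\sim356412\sim364512\sim436512\sim436152\sim431652 .
\end{align*}
In the original letters we have reached
\[
1\cdots(m-2)\;(r+1)\ r\ (m-1)\ (r+3)\ (r+2)\ m\;W .
\]
Two uses of Lemma~\ref{lem:slide}(1) turn this into
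\[
(r+1)\ r\ 1\ (r+3)\ (r+2)\ 2\ 3\cdots m\;W,
\]
whose descent set is $\{1,2,4,5\}$.
\end{proof}

The pair $r<r+2$ is light, because $a\ge4$ makes $r+2$ a plain letter of charge $2$. The two propositions therefore give a strict inequality.

\begin{corollary}\label{cor:mu}
We have $N(\mu)>N_0$.
\end{corollary}

We end this section with the passage from one hook to the next. In \cite{Ass18} it is made by the map
\[
\phi_k(w)=w_1\cdots w_k\,\gamma_{w_k}(w_{k+1}\cdots w_n)
\]
on permutations, where $\gamma_x$ is the basic step of Foata's bijection \cite{Foa68}. To apply $\gamma_x$, cut the word before every letter that lies on the same side of $x$ as its first letter, and move the first letter of each block to the end of that block.

\begin{proposition}\label{prop:foata}
The map $\phi_2$ is not a folding from $(4,1,1)$ to $(5,1)$.
\end{proposition}

\begin{proof}
The permutations $342165$ and $352164$ have words $431265$ and $431625$, which differ by a Knuth move for $(4,1,1)$. Their images under $\phi_2$ are $342651$ and $352614$, with words $631254$ and $531624$.

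For the shape $(5,1)$, consider the words in which both $1$ and $6$ follow $3$ and precede $2$. No move changes the order of $1,2$ or of $2,6$. The order of $1,3$ changes only by a move on $\{1,2,3\}$, and that of $3,6$ only by a move on $\{2,3,6\}$. In the words under consideration, neither triple occupies consecutive positions. So these words form a union of classes. It contains $531624$ but not $631254$.
\end{proof}

\section{Folding the leg}\label{sec:fold}

We now show that no light pair of $\nu$ reaches a heavy word. Call a letter \emph{small} if it is at most $p$, \emph{large} if it exceeds $p$, and \emph{big} if it exceeds $r'$. A $\nu$-move is twisted exactly when its letters are $\{p,p',r\}$ or $\{p',r,r'\}$ or all lie in the bottom row.

Let $\eps_r$, $\eps_{r'}$, $\eps_n\in\{0,1\}$ record whether the pairs $p<r$, $p'<r'$, $r<n$, respectively, are inverted. Call a pair \emph{counted} if it is $p<p'$, or $p'<r$, or a pair in the bottom row other than $r<n$. Let $I(u)$ be the number of inverted counted pairs in $u$.

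\begin{lemma}\label{lem:inv}
The numbers $I,\eps_r,\eps_{r'},\eps_n$ and the Knuth class of the subword of small letters are constant on $\nu$-equivalence classes.
\end{lemma}

\begin{proof}
All pairs entering $I$ and the $\eps$'s are close, so Knuth moves do not affect them. The two pairs reversed by a twisted move are both counted, and exactly one of them is inverted before and after the move. This proves the claim for the four numbers.

A twisted move involves at most one small letter. A Knuth move changes the small subword only if all three of its letters are small, and then it is a Knuth move on that subword.
\end{proof}

For the words $h(D)$ these invariants determine the marked letters of $D$. Indeed, a small letter $x$ is in $D$ if and only if it precedes $x-1$, and this property is constant on Knuth classes. The letters $r,r',n$ are in $D$ exactly when the corresponding $\eps$ equals $1$. Moreover,
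\begin{equation}\label{e:I}
I(h(D))=\eps_r+\eps_{r'}+(a-2)\,\eps_n+(\text{total charge of the plain letters in }D).
\end{equation}

\begin{proposition}\label{prop:123}
If $b<c$ is light for $\nu$, then $h(cb)$ is not $\nu$-equivalent to a word with descent set $\{1,2,3\}$.
\end{proposition}

\begin{proof}
Such a word is $h(D)$ with $D$ of length three. It would have the same marked letters and the same total charge as $cb$, and hence one more plain letter. But one, two and three plain letters have total charge at least $1$, $3$ and $6$, while a light pair with no, one and two plain letters has total charge at most $0$, $2$ and $5$.
\end{proof}

Let $T(u)$ be the number of descents of the small subword of $u$. The small subword of $h(cb)$ has a hook as its Robinson--Schensted shape, so all words in its Knuth class have the same number of descents. Hence $T$ is constant on the class of $h(cb)$, and it equals the number of small letters among $b,c$.

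By \eqref{e:I}, when $b<c$ is light, every word in the class of $h(cb)$ has one of the following types and obeys the stated bound.
\begin{equation}\label{e:table}
\begin{array}{c|ccccccccc}
T&2&1&0&1&0&0&1&0&0\\
\eps_r+\eps_{r'}&0&0&0&1&1&2&0&0&1\\
\eps_n&0&0&0&0&0&0&1&1&1\\ \hline
I\ \le&0&2&5&1&3&2&a-2&a&a-1
\end{array}
\end{equation}

\begin{lemma}\label{lem:two}
Suppose that $u$ has descent set $\{1,2,4,5\}$ and satisfies one of the columns of \eqref{e:table}. Then either $\ell\ge2$ and $u$ equals
\[
E_1=p'\ p\ 1\ r'\ r\ 2\cdots,
\]
or $\ell\ge1$ and $u$ equals
\[
E_2=r\ p'\ 1\ (r+2)\ r'\ 2\cdots,
\]
where the dots stand for the remaining letters in increasing order.
\end{lemma}

\begin{proof}
Write $u=x_1x_2\cdots x_n$ and $C=\{x_1,x_2,x_3\}$. Thus
\[
x_1>x_2>x_3,\qquad x_4>x_5>x_6,\qquad x_6<x_7<\dots<x_n .
\]
The \emph{cost} of a letter is the number of inverted counted pairs in which it is the larger letter, so $I$ is the total cost. We begin with four observations.

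\begin{enumerate}
\item[(a)] Each letter of $C$ precedes all smaller letters. So a large letter in $C$ costs at least $1$, and a big letter in $C$ costs at least $2$. Also $r\in C$ forces $\eps_r=1$, and $r'\in C$ forces $\eps_{r'}=1$.

\item[(b)] Each small letter among $x_1,x_2,x_4,x_5$ gives a descent of the small subword. If $T=0$, all four are therefore large. If $T=1$, then $x_1$, $x_4$ and at least one of $x_2,x_5$ are large.

\item[(c)] Suppose that $x_5$ is large and $\eps_r+\eps_{r'}\le1$. Then $x_4$ has positive cost, except possibly when $x_4=n$ and $\eps_n=1$. Indeed, if $x_4=r$ then $x_5=p'$. If $x_4=r'$ had cost zero, then $r\in C$ and $x_5=p'$, making $\eps_r=\eps_{r'}=1$. If $x_4$ is big, it precedes whichever of $r,r'$ is not in $C$.

\item[(d)] Suppose that $T=0$, so that $p$ is the last small letter. If $x_5=p'$, then $x_6$ is small, so $x_5$ precedes $p$ and costs $1$. If $\eps_r=0$, then $x_5$ has positive cost in the other cases too. Indeed, if $x_5>r$ then it precedes $r$. If $x_5=r$, then $p\in C$, so $x_6$ is not small and $x_6=p'$.
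\end{enumerate}

We now go through the columns of \eqref{e:table}.

\emph{Column 1.} If $x_1$ is large, then $I\ge1$ by (a). If not, $C$ supplies both small descents. Then $x_5$ is large, and $I\ge1$ by (c).

\emph{Columns 2 and 3.} Here $r,r'\notin C$ and $\eps_n=0$. So every big letter among $x_1,\dots,x_6$ precedes both $r$ and $r'$ and costs at least $2$. If $x_2$ is large, then $x_1$ is big, and these two letters together cost at least $3$.

Suppose $T=1$ and $I\le2$. Then $x_2$ is small and $x_5$ is large. By (a) and (c), each of $x_1,x_4$ costs exactly $1$, so neither is big. This forces $x_1=p'$, $x_4=r'$ and $x_5=r$. As $p$ precedes $r$, we get $x_2=p$. The letters $x_3,x_6$ are small, and $T=1$ gives $x_3=1$ and $x_6=2$. Thus $u=E_1$, and $2<p$ gives $\ell\ge2$.

Suppose $T=0$. We claim that $x_4$ is big. If not, then $x_5$ is $p'$ or $r$. In the first case (d) shows that $x_4\in\{r,r'\}$ precedes both $p$ and $p'$. In the second case (d) shows that $x_4=r'$ precedes $p'$. Both contradict $\eps_r=\eps_{r'}=0$. So $I\ge3+2+1=6$, the last term coming from (d).

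\emph{Column 4.} The letter $x_1$ has positive cost. By (a), (b) and (c), so does $x_2$ or $x_4$. Hence $I\ge2$.

\emph{Column 5.} Each of $x_1,x_2,x_4$ has positive cost. If $I\le3$, then each costs exactly $1$ and $x_5$ costs nothing. By (d) we get $\eps_r=1$, so $r'\notin C$. Neither $x_1$ nor $x_2$ is big, so $x_1=r$ and $x_2=p'$. A big $x_5$ would precede $r'$, so $x_5=r'$. Since $x_4$ costs $1$, it equals $r+2$. Finally $x_3,x_6$ are small, and $T=0$ gives $x_3=1$ and $x_6=2$. Thus $u=E_2$, and $2\le p$ gives $\ell\ge1$.

\emph{Column 6.} The letters $x_1,x_2$ have positive cost. If $x_5=p'$, it costs $1$ by (d). Otherwise $x_5<x_4$ is an inverted pair in the bottom row, and it is counted because $\eps_n=0$. Hence $I\ge3$.

\emph{Columns 7, 8 and 9.} Here $n$ precedes $r$, so $n$ is $x_1$ or $x_4$. Put $R=I-(a-2)$. We must show that $R$ is at least $1$, $3$ and $2$ in the three columns, respectively.

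If $n=x_1$, then $R$ is the total cost of the other letters. In column 7, one of $x_2,x_4$ has positive cost by (a), (b) and (c). In column 9 both do. In column 8 both do, and so does $x_5$ by (d).

If $n=x_4$, then $r\notin C$, and the cost of $n$ is $a-2$ minus the number of bottom row letters in $C$. So $R$ is the total cost of the other letters after lowering by $1$ the cost of each bottom row letter in $C$. No contribution becomes negative, and every large letter of $C$ other than $r'$ still contributes at least $1$. In column 7 we use $x_1$. In column 8 we use $x_1,x_2$ and, by (d), $x_5$. In column 9 we use $x_1,x_2$ if $r'\notin C$. If $r'\in C$, then $\eps_r=0$, and we use $x_5$ together with whichever of $x_1,x_2$ is not $r'$.
\end{proof}

By Lemma~\ref{lem:inv} and \eqref{e:I}, the only word with descent set $\{1,2\}$ that could be equivalent to $E_1$ is $h((r+2)\,p)$. The only one that could be equivalent to $E_2$ is $h((r+2)\,r)$. Separating these requires two finer invariants.

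\begin{lemma}\label{lem:E2}
For $\ell\ge1$, the word $h((r+2)\,r)$ is not $\nu$-equivalent to $E_2$.
\end{lemma}

\begin{proof}
Throughout the class of $h((r+2)\,r)$, the letters $\ell$ and $r$ precede $p$, and $p'$ precedes $r'$. We show that every word in the class has the following property:
\begin{center}
if $p'$ precedes $\ell$, then $r$ precedes $p'$ and $p$ precedes $r'$.
\end{center}
It holds vacuously for $h((r+2)\,r)$, and it fails for $E_2$.

Apply a move to a word with the property, and suppose that $p'$ precedes $\ell$ afterwards. If the move exchanges $p'$ and $\ell$, its witness is $p$, so it is $\ell\,p'\,p\to p'\,\ell\,p$. Then $r$ lies before these three letters and $r'$ lies after them, as required.

Otherwise the five letters stood in the order $r,p',\ell,p,r'$ before the move. Reversing $r,p'$ needs a move on $\{p,p',r\}$ or $\{p',r,r'\}$. Reversing $p,r'$ needs the witness $p'$ or $r$. In each case $\ell$ separates the three letters involved, so no such move is available.
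\end{proof}

\begin{lemma}\label{lem:E1}
For $\ell\ge2$, the word $h((r+2)\,p)$ is not $\nu$-equivalent to $E_1$.
\end{lemma}

\begin{proof}
Throughout the class of $h((r+2)\,p)$, the letters $1,\dots,\ell$ appear in increasing order, $p$ precedes $\ell$, all three $\eps$'s vanish, and $I=2$. Let $W$ be the subword of letters that are larger than $\ell$ and precede $\ell$. We show that every word in the class has two properties.
\begin{enumerate}
\item The word $W$ is not increasing.
\item If $p$ precedes $\ell-1$, then $r$ follows $\ell$, and $p'$ does not lie between $p$ and $\ell$.
\end{enumerate}
Both hold for $h((r+2)\,p)$, and (2) fails for $E_1$.

We first show that moves preserve (1). A move on three letters of $W$ leaves a descent in $W$. Any other move that changes $W$ exchanges $\ell$ with a larger letter $z$, using a witness $y$. A move $y\,\ell\,z\leftrightarrow y\,z\,\ell$ adds or removes a final ascent of $W$, which is harmless.

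A move $z\,\ell\,y\leftrightarrow\ell\,z\,y$ can destroy (1) only if the letter $v$ before $z$ in $W$ is larger than $z$. Then $v,z,y$ is a decreasing subsequence, and $y\ne p$ because $y$ follows $\ell$. If $y\ge r$, it contains three inverted counted pairs. If $y=p'$, then $r'$ follows $y$, so $v$ is big and $z$ is either $r$ or big. The pairs $z<v$ and $r'<v$ are then inverted, and so is $p'<r$ or $r'<z$. In every case $I\ge3$, a contradiction.

For (2), apply a move to a word with both properties, and suppose that $p$ precedes $\ell-1$ afterwards. If the move exchanges these two letters, it is
\[
(\ell-1)\,p\,\ell\to p\,(\ell-1)\,\ell,
\]
and (2) holds because $r$ follows $p$. Otherwise the order before the move was $p,\ell-1,\ell,r$. The move cannot reverse $p,p'$, since that needs $p,p',r$ to be consecutive. It cannot exchange $\ell$ with $p'$ or $r$ using the witness $p$, since $\ell-1$ separates $p$ from $\ell$.

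It remains to rule out exchanging $\ell$ with $r$ using the witness $p'$. The factor $p'\,\ell\,r$ would put $p'$ between $p$ and $\ell$, contrary to (2). With the factor $\ell\,r\,p'$, all of $p',r,r'$ follow $\ell$. Then (1) forces a big letter to precede $\ell$, and hence to precede $r$ and $r'$. Together with the inverted pair $p'<r$, this gives $I\ge3$, a contradiction.
\end{proof}

Proposition~\ref{prop:123} and Lemmas~\ref{lem:two}, \ref{lem:E2} and \ref{lem:E1} show that $h(cb)$ is never equivalent to a heavy word when $b<c$ is light. This is the upper bound we need.

\begin{corollary}\label{cor:nu}
We have $N(\nu)\le N_0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a\ge4$, Corollaries~\ref{cor:mu} and \ref{cor:nu} give $N(\nu)<N(\mu)$. By Lemma~\ref{lem:count} there is no folding.

For $a\le3$, both shapes have first part at most $3$ and second part at most $2$. Roberts \cite{Rob14} proved that for such shapes the generating function $\sum_u F_{\Des(u)}$ of each class is a single Schur function. For either shape the classes together give $s_1^n$, so they can be matched in pairs with equal generating functions. The $F_D$ are linearly independent, so matched classes have the same number of words with each descent set. Any descent preserving bijections between matched classes combine to give a folding.
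\end{proof}

For example, take $a=4$ and $m=2$. Every pair is light, so no $(4,2)$-class contains both a word with descent set $\{1,2\}$ and a word with descent set $\{1,2,4,5\}$. On the other hand, Proposition~\ref{prop:extra} puts $531246$ and $431652$ in the same $(4,1,1)$-class.

Two questions are left open. Proposition~\ref{prop:foata} rules out only the proposed map between consecutive hooks, and some other folding may exist there. More importantly, we have found no counterexample to the Schur positivity of the classes themselves \cite[Conjecture~5.6]{Ass15}. By Corollary~\ref{cor:main}, a proof of that conjecture cannot come from merging classes along the proposed sequence of shapes.

\end{document}
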